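\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\setlength{\parindent}{0pt}
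\setlength{\parskip}{4pt}

\title{On the discontinuity of martingale optimal transport at smooth marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that smoothness of the marginals does not make martingale optimal transport stable in dimension $d\geq2$. With the standard Gaussian as a fixed target, we construct two sequences of strongly log-concave initial laws whose densities converge with all derivatives to the same limit, while their sets of martingale couplings stay a fixed distance apart. All the pairs involved are irreducible. Consequently no rule for selecting a martingale coupling is continuous, the value is discontinuous for an open dense set of costs, and martingale couplings cannot be estimated uniformly from samples. A variant of the construction shows that penalization of the martingale constraint can converge arbitrarily slowly for smooth data on a square. Finally, we prove that a one-sided comparison of the tails restores continuity under arbitrary $W_1$-perturbations. This covers the marginals of non-degenerate multi-asset Bachelier and Black--Scholes models.
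\end{abstract}

\maketitle

\section{Introduction}

For probability measures $\mu,\nu$ on $\R^d$ with finite first moment, let $\Pi_M(\mu,\nu)$ be the set of laws of pairs $(X,Y)$ such that
\[
X\sim\mu,\qquad Y\sim\nu,\qquad \E[Y\,|\,X]=X.
\]
Such martingale couplings exist exactly when $\mu$ precedes $\nu$ in convex order \cite{Str65}, written $\mu\preceq_c\nu$. By a \emph{cost} we mean a continuous function $c$ on $\R^d\times\R^d$ of at most linear growth. The value of the martingale optimal transport (MOT) problem is
\[
V_c(\mu,\nu):=\min_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi.
\]
On the line, $V_c$ and $\Pi_M$ depend continuously on the marginals \cite{BP22,Wie23,BJMP22}. In the plane they do not \cite{BJ22}, and one would like to know which marginals are safe.

Mattesini and Wiesel \cite{MW26} prove continuity, with a rate, when the target is non-degenerate and some martingale coupling is comparable to the product measure. Ercan \cite{Erc26} proves stability at irreducible pairs for which $\supp\mu$ lies compactly inside the convex hull of $\supp\nu$. In both results $\mu$ has bounded support, so Gaussian and log-normal marginals are excluded. On the other side, the counterexamples in \cite{BJ22,MW26} have singular limit marginals, and the recent one in \cite{BHP26} is built from atoms. It is therefore natural to hope that instability comes from a lack of regularity, and that it disappears for smooth positive densities converging in a strong norm.

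We show that this hope is false, and that the failure affects every way of choosing a martingale coupling. We then give a condition on the tails which does restore continuity.

\subsection{Main results}
We call a pair $\mu\preceq_c\nu$ \emph{irreducible} if some $\pi\in\Pi_M(\mu,\nu)$ has kernels with $\supp\pi_x=\supp\nu$ for $\mu$-a.e.\ $x$. The convex paving of \cite{DMT19} then has a single component. We write $\|\cdot\|_{C^k}$ for the supremum over the whole space of all derivatives of order at most $k$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $\varepsilon>0$, and let $\nu$ be the standard Gaussian measure on $\R^d$. There are probability measures $\mu=r\nu$ and $\mu_n^\pm=r_n^\pm\nu$, $n\in\mathbb N$, all preceding $\nu$ in convex order, with the following properties.
\begin{enumerate}
\item\label{it:smooth} The functions $r$ and $r_n^\pm$ are smooth and within $\varepsilon$ of the constant $1$ in $C^2$. Moreover $r-1$ is a Schwartz function, and
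\[
\|r_n^+-r\|_{C^k}+\|r_n^--r\|_{C^k}\to0\qquad\text{for every }k.
\]
\item\label{it:irr} The pairs $(\mu,\nu)$ and $(\mu_n^\pm,\nu)$ are irreducible. The measures $\mu$ and $\nu$ are the laws at times $0$ and $1$ of a driftless diffusion whose diffusion matrix is smooth, bounded and positive definite at every point.
\item\label{it:sep} There is $\delta>0$ such that, for every $n$,
\[
W_1(\pi^+,\pi^-)\geq\delta\qquad\text{for all }\pi^+\in\Pi_M(\mu_n^+,\nu),\ \pi^-\in\Pi_M(\mu_n^-,\nu).
\]
\end{enumerate}
\end{theorem}

For small $\varepsilon$ all these measures are uniformly strongly log-concave. Thus smoothness, positivity, log-concavity, irreducibility and a fixed Gaussian target do not give continuity, even when they are imposed together. Since \ref{it:sep} separates the whole sets of couplings, its consequences do not depend on a particular optimization problem.

\begin{corollary}\label{cor:main}
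In the setting of Theorem~\ref{thm:main}, let $\mathcal C:=\{\mu\}\cup\{\mu_n^+,\mu_n^-:n\in\mathbb N\}$.
\begin{enumerate}
\item\label{it:selection} No map $\mathcal C\ni\mu'\mapsto\pi(\mu')\in\Pi_M(\mu',\nu)$ is $W_1$-continuous at $\mu$.
\item\label{it:value} The inequality
\begin{equation}\label{eq:jump}
\liminf_{n\to\infty}V_c(\mu_n^\pm,\nu)>V_c(\mu,\nu)\qquad\text{for at least one of the two signs}
\end{equation}
holds for every cost $c$ which has a unique optimizer at $(\mu,\nu)$. It also holds for an open dense set of $c\in C_b(\R^d\times\R^d)$.
\item\label{it:stat} For every $N$, every estimator $\hat\pi$ based on $N$ independent samples from the first marginal satisfies
\[
\sup_{\mu'\in\mathcal C}\ (\mu')^{\otimes N}\Big(\dist_{W_1}\big(\hat\pi,\Pi_M(\mu',\nu)\big)\geq\frac\delta2\Big)\geq\frac12.
\]
\end{enumerate}
\end{corollary}

Item~\ref{it:selection} applies to stretched Brownian motion \cite{BBHK20}, to the optimizers of any cost, and to any other calibration procedure which matches the marginals exactly.

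A common way around instability is to relax the martingale constraint. The proof in \cite{MW26} is based on the penalized value
\[
P_R(\mu,\nu):=\inf_{X\sim\mu,\,Y\sim\nu}\Big\{\E\,c(X,Y)+R\,\E\big|\E[Y\,|\,X]-X\big|\Big\},
\]
which increases to $V_c(\mu,\nu)$ as $R\to\infty$. Under the assumptions of \cite{MW26} this happens at a polynomial rate. Our construction also works on a bounded domain, where it shows that smoothness gives no rate at all.

\begin{theorem}\label{thm:slow}
Let $e:(0,\infty)\to(0,\infty)$ satisfy $e(R)\to0$ as $R\to\infty$, and let $\nu$ be the uniform law on $[0,1]^2$. There are a cost $c\in C_c^\infty(\R^4)$ and a measure $\mu\preceq_c\nu$, with a $C^\infty$ density on $[0,1]^2$ taking values in $[\frac12,\frac32]$, such that
\[
\limsup_{R\to\infty}\frac{V_c(\mu,\nu)-P_R(\mu,\nu)}{e(R)}=\infty.
\]
\end{theorem}

Our last result replaces regularity by a sign condition on $\nu-\mu$.

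\begin{assumption}\label{ass:tails}
The measures $\mu\preceq_c\nu$ are absolutely continuous and carried by an open convex set $\Omega\subset\R^d$. Moreover:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{it:strict} $\int v\,d\mu<\int v\,d\nu$ for every Lipschitz convex $v:\R^d\to\R$ which is not affine on $\Omega$;
\item\label{it:dom} there is a compact set $K\subset\Omega$ such that $\mu\leq\nu$, as measures, outside $K$.
\end{enumerate}
\end{assumption}

By the equality case of Jensen's inequality, \ref{it:strict} holds when the pair is irreducible and $\supp\nu=\overline\Omega$.

\begin{theorem}\label{thm:tails}
Let $(\mu,\nu)$ satisfy Assumption~\ref{ass:tails}, and let $\mu_n\preceq_c\nu_n$ be any pairs converging to $(\mu,\nu)$ in $W_1$. Then every $\pi\in\Pi_M(\mu,\nu)$ is the $W_1$-limit of couplings $\pi_n\in\Pi_M(\mu_n,\nu_n)$, and $V_c(\mu_n,\nu_n)\to V_c(\mu,\nu)$ for every cost $c$.
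\end{theorem}

\begin{example}
Let $\mu=N(m,\Sigma_0)$ and $\nu=N(m,\Sigma_1)$, where $\Sigma_0$ and $\Sigma_1-\Sigma_0$ are positive definite. The pair is irreducible and $d\mu/d\nu$ tends to zero at infinity, so Assumption~\ref{ass:tails} holds with $\Omega=\R^d$. The same argument in logarithmic coordinates applies, with $\Omega=(0,\infty)^d$, to the marginals at times $0<T_1<T_2$ of a driftless Black--Scholes model with invertible covariance matrix.
\end{example}

The pair $(\mu,\nu)$ of Theorem~\ref{thm:main} satisfies all of Assumption~\ref{ass:tails} except \ref{it:dom}. Hence the inequality $d\mu/d\nu\leq1$ near infinity cannot be relaxed even by a Schwartz function. The approximating pairs $(\mu_n^\pm,\nu)$ that we construct satisfy the full assumption, so each of them is a point of continuity. Unlike the result of \cite{MW26}, Theorem~\ref{thm:tails} needs densities in the limit and gives no rate.

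\subsection{Main steps in the proof of Theorem~\ref{thm:main}}
It is enough to understand the planar case. We generate pairs in convex order by setting $\nu-\mu=\dv\dv M$, where $M$ is a field of positive semidefinite matrices. One may think of $M(z)$ as the covariance produced at the point $z$.

We first arrange infinitely many half-lines, called \emph{walls}, in a herringbone pattern, so that each wall ends on the next one. Suppose that $M$ produces no variance across the walls. If $M$ has compact support, there is an outermost wall meeting the support, and it acts as a full line. No martingale coupling can cross this wall. The preceding wall then acts as a full line in the region that remains, and by induction no wall can be crossed, see Lemma~\ref{lem:walls}.

If $M$ does not have compact support, this induction has no starting point, and its conclusion fails. The reason is that $\dv\dv$ has a large kernel, parametrized by vector fields $(A_1,A_2)$. Adding an element of the kernel changes the variance across a horizontal wall by $\partial_1A_1$, and across a vertical wall by $\partial_2A_2$. A rapidly decreasing function cannot be strictly monotone along a full line, but it can be along a half-line. So all the walls can be opened at once without changing the marginals.

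We use this for two interlaced systems of walls $\Gamma^+$ and $\Gamma^-$. Proposition~\ref{prop:fields} gives explicit fields $M^+$ and $M^-$ with the same double divergence, such that $M^\pm$ produces no variance across $\Gamma^\pm$. Cutting off $M^+$ and $M^-$ far from the origin yields two sequences of marginals with the same limit. Their couplings cannot cross $\Gamma^+$ and $\Gamma^-$, respectively. A moment computation on one square shows that every martingale coupling of the limit crosses at least one of the two systems. This gives the separation in Theorem~\ref{thm:main}.

\subsection{Related literature}
The closest earlier result is due to Beiglb\"ock, Hasenbichler and Pammer \cite[Theorem~1.5]{BHP26}. They construct irreducible pairs converging in total variation along which stretched Brownian motion is unstable. Their starting point is a countably supported first marginal and a non-integrable convex function whose Jensen gap depends on the coupling \cite[Lemma~1.4]{BHP26}. We take from their work the idea of truncating an infinite chain of convex cells. The walls, the construction by smooth matrix fields, and the second sequence which rules out all selections are new to our knowledge.

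The first counterexample in dimension two is in \cite{BJ22}, and \cite[Example~6.1]{MW26} refines it. In both, the marginals collapse onto a line. The absolutely continuous variant in \cite{BJ22} has a singular limit as well.

Relaxing the martingale constraint for numerical purposes goes back to \cite{GO19}. The description of the convex order by positive semidefinite fields appears in \cite{Lio98}, and in dynamic form in \cite{HT19}. The parametrization of the kernel of $\dv\dv$ by vector fields is classical in the theory of plates. In the proof of Theorem~\ref{thm:tails} we move couplings to new marginals by the shadow construction of \cite{EN22}, as is done in \cite{MW26}.

\section{Preliminaries}

\subsection{Notation}
All measures have a finite first moment, and we identify absolutely continuous measures with their densities. For a smooth field $M$ of symmetric matrices we put $\dv\dv M:=\sum_{i,j}\partial_i\partial_jM_{ij}$, and we write $M\geq0$ if $M$ is positive semidefinite everywhere. A coupling $\pi$ \emph{respects} a Borel set $Q$ if
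\[
\mathbf 1_Q(x)=\mathbf 1_Q(y)\qquad\text{for $\pi$-a.e.\ }(x,y).
\]
The sets respected by $\pi$ form a $\sigma$-algebra, which contains all Lebesgue null sets if the marginals are absolutely continuous. If $\pi\in\Pi_M(\mu,\nu)$ respects $Q$, then its restriction to $Q\times Q$ is a martingale coupling of the finite measures $\mu|_Q$ and $\nu|_Q$.

\subsection{Basic facts on martingale couplings}
We use the following standard compactness result, see \cite[Lemma~2.2]{MW26}.

\begin{lemma}\label{lem:compact}
If $\mu_n\to\mu$ and $\nu_n\to\nu$ in $W_1$, then every sequence $\pi_n\in\Pi_M(\mu_n,\nu_n)$ has a subsequence converging in $W_1$ to an element of $\Pi_M(\mu,\nu)$.
\end{lemma}

\begin{lemma}\label{lem:basic}
Let $\mu$ and $\nu$ be absolutely continuous finite measures.
\begin{enumerate}
\item\label{it:order} If $\nu-\mu=\dv\dv M$ for some $M\geq0$ with Schwartz entries, then $\mu\preceq_c\nu$.
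\item\label{it:half} If $\ell$ is a non-constant affine function with $\int\ell_+\,d\mu=\int\ell_+\,d\nu$, then every $\pi\in\Pi_M(\mu,\nu)$ respects $\{\ell<0\}$.
\item\label{it:closed} If couplings $\pi_n$ respect a convex set $Q$ and converge weakly to a coupling $\pi$ of $\mu$ and $\nu$, then $\pi$ respects $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:order}, integration by parts gives $\int v\,d(\nu-\mu)=\int\operatorname{tr}(M D^2v)\geq0$ for smooth Lipschitz convex $v$. Other convex functions are reached by mollification and monotone approximation.

For \ref{it:half}, Jensen's inequality for $\ell_+$ must be an equality, so $\int\ell_+\,d\pi_x=\ell_+(x)$ for $\mu$-a.e.\ $x$. By the martingale property the same holds for $\ell_-$. Thus $\ell(x)<0$ forces $\ell(y)\leq0$, and $\ell(x)>0$ forces $\ell(y)\geq0$. The hyperplane $\{\ell=0\}$ is a null set.

For \ref{it:closed}, the set of pairs with one point in the interior of $Q$ and the other outside $\overline Q$ is open. It is $\pi_n$-null, hence $\pi$-null, and $\partial Q$ is a Lebesgue null set.
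\end{proof}

We also recall the duality for bounded costs:
\begin{equation}\label{eq:dual}
V_c(\mu,\nu)=\sup\Big\{\int\phi\,d\mu+\int\psi\,d\nu:\ \phi(x)+\psi(y)+\langle h(x),y-x\rangle\leq c(x,y)\Big\}.
\end{equation}
Here $\phi,\psi$ are continuous of at most linear growth and $h$ is bounded and continuous. For $d=1$ this is in \cite{BHLP13}. In any dimension it follows by applying Sion's theorem \cite{Sio58} to $\int\big(c-\langle h(x),y-x\rangle\big)d\pi$ on the $W_1$-compact set of all couplings, and then Kantorovich duality \cite[Theorem~5.10]{Vil09} for fixed $h$.

\section{Two systems of walls}\label{sec:walls}

In Sections~\ref{sec:walls} and~\ref{sec:fields} we work in the plane and treat two settings at once:
\[
\text{(G)}\quad I=\R,\ \ \varphi=\mathrm{id},\qquad\qquad\text{(U)}\quad I=\big(-\tfrac\pi2,\tfrac\pi2\big),\ \ \varphi=\tan.
\]
Setting (G) is used for Theorem~\ref{thm:main} and setting (U) for Theorem~\ref{thm:slow}. Put $\alpha_k:=\varphi^{-1}(k)$ for $k\in\Z$, so that $\alpha_{-k}=-\alpha_k$. Let $\iota(k):=2$ for even $k$ and $\iota(k):=1$ for odd $k$. We define half-lines and quadrants in $\R^2$ by
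\[
\Gamma_k^+:=\{z_{\iota(k)}=\alpha_k,\ z_{\iota(k+1)}\leq\alpha_{k+1}\},\qquad Q_k^+:=\{z_{\iota(k)}<\alpha_k,\ z_{\iota(k+1)}<\alpha_{k+1}\}.
\]
Let $\Gamma_k^-$ and $Q_k^-$ be their images under the reflection $(z_1,z_2)\mapsto(-z_2,-z_1)$. The half-lines $\Gamma_k^\pm$ are the \emph{walls} of the system $\Gamma^\pm$, see Figure~\ref{fig:walls}. Each grid line carries exactly one wall:
\begin{center}
\begin{tabular}{lll}
 & horizontal walls & vertical walls\\[2pt]
$\Gamma^+$: & $\{z_2=\alpha_j,\ z_1\leq\alpha_{j+1}\}$, $j$ even, & $\{z_1=\alpha_j,\ z_2\leq\alpha_{j+1}\}$, $j$ odd,\\
$\Gamma^-$: & $\{z_2=\alpha_j,\ z_1\geq\alpha_{j-1}\}$, $j$ odd, & $\{z_1=\alpha_j,\ z_2\geq\alpha_{j-1}\}$, $j$ even.
\end{tabular}
\end{center}
The square $S:=(0,\alpha_1)^2$ satisfies, up to its boundary,
\begin{equation}\label{eq:S}
S=(Q_1^+\setminus Q_0^+)\cap(Q_0^-\setminus Q_{-1}^-).
\end{equation}

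\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.68]
\begin{scope}
\clip (-3.6,-3.6) rectangle (3.6,3.6);
\fill[gray!30] (0,0) rectangle (1,1);
\foreach \j in {-2,0,2} \draw[very thick] (-4,\j)--(\j+1,\j);
\foreach \j in {-3,-1,1,3} \draw[very thick] (\j,-4)--(\j,\j+1);
\foreach \j in {-3,-1,1,3} \draw[dashed] (\j-1,\j)--(4,\j);
\foreach \j in {-2,0,2} \draw[dashed] (\j,\j-1)--(\j,4);
\end{scope}
\node at (0.5,0.5) {$S$};
\node[left] at (-3.6,0) {$\Gamma_0^+$};
\node[left] at (-3.6,2) {$\Gamma_2^+$};
\node[below] at (1,-3.6) {$\Gamma_1^+$};
\end{tikzpicture}
\caption{The systems $\Gamma^+$ (solid) and $\Gamma^-$ (dashed) in setting (G). Each wall ends on the next wall of its own system.}
\label{fig:walls}
\end{figure}

\begin{definition}
A matrix field $M$ is \emph{tangent} to $\Gamma^\pm$ if $M_{22}=0$ on the horizontal walls of $\Gamma^\pm$ and $M_{11}=0$ on its vertical walls.
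\end{definition}

Let $M\geq0$ be smooth with $M_{22}=0$ on a horizontal wall. Then $M_{12}=0$ on the wall, hence also $\partial_1M_{12}=0$. Moreover $\partial_2M_{22}=0$ there, because $M_{22}$ attains its minimum. Vertical walls are analogous. So on each wall of a system to which $M$ is tangent, with unit normal $\mathbf n$,
\begin{equation}\label{eq:flux}
M\mathbf n=0\qquad\text{and}\qquad\langle\dv M,\mathbf n\rangle=0.
\end{equation}

\begin{lemma}\label{lem:walls}
Let $\mu,\nu$ be absolutely continuous finite measures on $\R^2$ with $\nu-\mu=\dv\dv M$. Assume that $M\geq0$ is smooth, compactly supported in $I^2$, and tangent to $\Gamma^\pm$. Then every $\pi\in\Pi_M(\mu,\nu)$ respects $Q_k^\pm$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $\Gamma^+$, and we drop the superscript. Let $\ell_k(z):=z_{\iota(k)}-\alpha_k$.

{\sc Step 1.} (Moments on half-strips). Consider
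\[
B_k:=Q_{k+1}\cap\{\ell_k>0\}=\{\alpha_k<z_{\iota(k)}<\alpha_{k+2},\ z_{\iota(k+1)}<\alpha_{k+1}\}.
\]
Its three sides lie on the walls $\Gamma_k$, $\Gamma_{k+1}$ and $\Gamma_{k+2}$. Two integrations by parts and \eqref{eq:flux} give
\begin{equation}\label{eq:strip}
\int_{B_k}\ell_k\,\dv\dv M=\int_{\partial B_k}\big(\ell_k\langle\dv M,\mathbf n\rangle-\langle\nabla\ell_k,M\mathbf n\rangle\big)=0.
\end{equation}

{\sc Step 2.} (Downward induction). For all large $k$ we have $\ell_k<0$ on $\supp M$. By Lemma~\ref{lem:basic}\ref{it:half}, $\pi$ respects the half-planes $\{\ell_k<0\}$ for such $k$. It therefore respects $Q_k=\{\ell_k<0\}\cap\{\ell_{k+1}<0\}$ for all large $k$.

Now suppose that $\pi$ respects $Q_{k+1}$. Its restriction is then a martingale coupling of $\mu|_{Q_{k+1}}$ and $\nu|_{Q_{k+1}}$. By \eqref{eq:strip}, these two measures give the same integral to $(\ell_k)_+$. Applying Lemma~\ref{lem:basic}\ref{it:half} to the restriction, we see that $\pi$ respects $Q_{k+1}\cap\{\ell_k<0\}=Q_k$.
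\end{proof}

\section{Two matrix fields with the same double divergence}\label{sec:fields}

For $z\in I^2$ we write $s:=\varphi(z_1)$, $t:=\varphi(z_2)$ and $w:=(s,t)$. Derivatives are always taken with respect to $z$. In both settings $\varphi'\geq1$, and every derivative of $\varphi$ is a polynomial in $\varphi$. Put $\Lambda:=e^{-|w|^2}$.

\begin{proposition}\label{prop:fields}
There are smooth fields $M^+\geq0$ and $M^-\geq0$ on $I^2$ with the following properties.
\begin{enumerate}
\item\label{it:decay} Each derivative of $M^\pm$, of any order, is bounded by $\Lambda$ times a polynomial in $|w|$.
\item\label{it:tangent} $M^\pm$ is tangent to $\Gamma^\pm$.
\item\label{it:same} $\dv\dv M^+=\dv\dv M^-=:f$.
\item\label{it:pd} $M^++M^-$ is positive definite at every point of $I^2$.
\item\label{it:moment} $\int_Sz_1f(z)\,dz>0$.
\end{enumerate}
\end{proposition}

In setting (U), property \ref{it:decay} shows that $M^\pm$ and $f$ extend by zero to smooth functions on $\R^2$.

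\subsection{Definition of the fields}
Fix smooth functions $\tau,\theta^+,\chi$ on $\R$ such that
\begin{itemize}
\item $\tau(u+1)=\tau(u)+1$ for all $u$, and $\tau=0$ on $[-\frac14,\frac14]$;
\item $\theta^+$ is $2$-periodic with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ on $[\frac34,\frac54]$;
\item $\chi$ has values in $[0,1]$, vanishes on $(-\infty,1]$ and equals $1$ on $[\frac32,\infty)$.
\end{itemize}
Let $\theta^-:=1-\theta^+$ and $\sigma(u):=\cos(\pi\tau(u))$. Within distance $\frac14$ of an integer $j$ we have $\tau=j$ and $\sigma=(-1)^j$. Define
\begin{align*}
A_1&:=\exp\Big(-90\big(s-\tau(t)-2\sigma(t)\big)^2-15\,\tau(t)^2\Big),&\zeta_1&:=\sin^2(\pi s)+\chi\big(-\sigma(s)(t-\tau(s))\big),\\
A_2&:=\exp\Big(-90\big(t-\tau(s)+2\sigma(s)\big)^2-15\,\tau(s)^2\Big),&\zeta_2&:=\sin^2(\pi t)+\chi\big(\sigma(t)(s-\tau(t))\big).
\end{align*}
For a small constant $\eta>0$, to be fixed below, the symmetric fields $M^\pm$ are given by
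\begin{equation}\label{eq:M}
\begin{split}
M^\pm_{11}&:=\Lambda\zeta_1\mp\eta\,\theta^\pm(s)\,\partial_2A_2,\\
M^\pm_{22}&:=\Lambda\zeta_2\mp\eta\,\theta^\mp(t)\,\partial_1A_1,\\
M^\pm_{12}&:=\pm\frac\eta2\big(\theta^\pm(s)\,\partial_2A_1+\theta^\mp(t)\,\partial_1A_2\big).
\end{split}
\end{equation}

\subsection{Estimates near the walls}
For $j\in\Z$, the sets
\[
U_j^1:=\big\{|s-j|\leq\tfrac14,\ -(-1)^j(t-j)\leq\tfrac32\big\},\qquad U_j^2:=\big\{|t-j|\leq\tfrac14,\ (-1)^j(s-j)\leq\tfrac32\big\}
\]
are neighbourhoods in $I^2$ of the walls on the lines $\{z_1=\alpha_j\}$ and $\{z_2=\alpha_j\}$, respectively. Let $U^i:=\bigcup_jU_j^i$. From the definitions,
\begin{equation}\label{eq:zeta}
\zeta_1=0\text{ on all vertical walls},\quad\zeta_2=0\text{ on all horizontal walls},\quad\zeta_i\geq\tfrac12\text{ outside }U^i.
\end{equation}
Since $\tau$ and $\sigma$ are constant near the integers, we also have
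\begin{equation}\label{eq:flat}
\partial_1A_2=0\ \text{ if }\dist(s,\Z)\leq\tfrac14,\qquad\partial_2A_1=0\ \text{ if }\dist(t,\Z)\leq\tfrac14.
\end{equation}

\begin{lemma}\label{lem:est}
Let $q:=90(s-t)^2+15\min(s^2,t^2)$. Then $q\geq6|w|^2$, and there are constants $C_k<\infty$ and $c_0>0$ such that
\begin{enumerate}
\item\label{it:upper} $|D^kA_1|+|D^kA_2|\leq C_ke^{-0.9q}$ on $I^2$, for every $k\geq0$;
\item\label{it:lower} $-(-1)^j\partial_2A_2\geq c_0e^{-1.6q}$ on $U_j^1$, and $(-1)^j\partial_1A_1\geq c_0e^{-1.6q}$ on $U_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1:=90(s-t)^2+15t^2$ and $q_2:=90(s-t)^2+15s^2$, so that $q=\min(q_1,q_2)$. The inequality $s^2\leq\frac32t^2+3(s-t)^2$ gives $q_2\leq\frac32q_1$ and $q_1\geq6|w|^2$. By symmetry,
\[
6|w|^2\leq q\leq q_i\leq\tfrac32q\qquad\text{for }i=1,2.
\]
Since $\tau(u)-u$ and $\sigma(u)$ are bounded, $|\log A_i+q_i|\leq C(1+|w|)$. Differentiating $A_i$ only produces factors of polynomial growth in $|w|$. These factors and $e^{C(1+|w|)}$ are bounded by a multiple of $e^{0.1q}$. This proves \ref{it:upper}, as well as $A_i\geq c_0e^{-1.6q}$ for some $c_0>0$. Finally, on $U_j^2$ we have
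\[
(-1)^j\partial_1A_1=180\,\varphi'(z_1)\big(2-(-1)^j(s-j)\big)A_1\geq90A_1,
\]
and on $U_j^1$ we have
\[
-(-1)^j\partial_2A_2=180\,\varphi'(z_2)\big(2+(-1)^j(t-j)\big)A_2\geq90A_2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fields}}
Property \ref{it:decay} follows from Lemma~\ref{lem:est}\ref{it:upper}, since the derivatives of $\zeta_i$ grow at most polynomially in $|w|$.

{\sc Step 1.} (Double divergence). As $\theta^++\theta^-=1$, we have $M^--M^+=\eta N$ with
\[
N_{11}=\partial_2A_2,\qquad N_{22}=\partial_1A_1,\qquad N_{12}=-\tfrac12(\partial_2A_1+\partial_1A_2).
\]
Therefore
\[
\dv\dv N=\partial_1^2\partial_2A_2+\partial_2^2\partial_1A_1-\partial_1\partial_2(\partial_2A_1+\partial_1A_2)=0,
\]
which is \ref{it:same}.

{\sc Step 2.} (Diagonal entries). Fix a sign, write $M=M^\pm$, and let $i\in\{1,2\}$. At each point of $I^2$ exactly one of the following cases occurs.
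\begin{enumerate}[label=(\Alph*),ref=(\Alph*)]
\item\label{it:far} The point lies outside $U^i$. By \eqref{eq:zeta} and Lemma~\ref{lem:est}\ref{it:upper}, $M_{ii}\geq\frac12\Lambda-C_1\eta e^{-0.9q}\geq\frac14\Lambda$ if $\eta$ is small.
\item\label{it:own} The point lies in some $U_j^i$ whose wall belongs to $\Gamma^\pm$. We claim that $M_{ii}=\Lambda\zeta_i\geq0$ and $M_{12}=0$. Indeed, for $i=1$ we have $\theta^\pm(s)=0$, and $\partial_1A_2=0$ by \eqref{eq:flat}. For $i=2$ we have $\theta^\mp(t)=0$ and $\partial_2A_1=0$.
\item\label{it:other} The point lies in some $U_j^i$ whose wall belongs to $\Gamma^\mp$. For $i=1$ this means $\theta^\pm(s)=1$ and $(-1)^j=\pm1$. For $i=2$ it means $\theta^\mp(t)=1$ and $(-1)^j=\mp1$. In both cases Lemma~\ref{lem:est}\ref{it:lower} gives $M_{ii}\geq c_0\eta e^{-1.6q}$.
\end{enumerate}
In particular the diagonal entries are nonnegative. Case \ref{it:own} and \eqref{eq:zeta} prove \ref{it:tangent}.

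{\sc Step 3.} (Determinant). Consider a point at which $M_{12}\neq0$. Case \ref{it:own} is then excluded for both values of $i$. By \eqref{eq:flat}, the point does not lie in $U^1\cap U^2$. So one diagonal entry is at least $\frac14\Lambda$, and for small $\eta$ the other one is at least $c_0\eta e^{-1.6q}$. Using $e^{-0.2q}\leq\Lambda$, we obtain
\[
\det M\geq\frac{c_0\eta}4\Lambda e^{-1.6q}-C\eta^2e^{-1.8q}\geq\eta\,\Lambda e^{-1.6q}\Big(\frac{c_0}4-C\eta\Big),
\]
where $C$ depends neither on $\eta$ nor on the point. We fix $\eta$ so small that the last bracket is positive. Then $M^\pm\geq0$ everywhere, and $M^\pm$ is positive definite wherever $M^\pm_{12}\neq0$.

For \ref{it:pd} it remains to consider points where both fields are diagonal. For a given $i$, case \ref{it:own} cannot hold for both signs. Hence $M^+_{ii}+M^-_{ii}>0$.

{\sc Step 4.} (A moment on the square). Write $M=M^+$ and $\alpha=\alpha_1$. The bottom and right sides of $S$ lie on walls of $\Gamma^+$. There $M_{12}$ vanishes, and so does the diagonal entry normal to the wall, together with its gradient. The left and top sides lie on walls of $\Gamma^-$. There \eqref{eq:M}, \eqref{eq:zeta} and \eqref{eq:flat} give
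\[
M_{11}(0,z_2)=-\eta\,\partial_2A_2(0,z_2),\qquad M_{12}(z_1,\alpha)=\frac\eta2\,\partial_1A_2(z_1,\alpha),\qquad\partial_2M_{22}(z_1,\alpha)=0.
\]
For the last identity we used that $\Lambda\zeta_2$ is minimal on the wall. Integrating by parts, we find $\int_Sz_1\partial_2^2M_{22}=0$ and
\begin{align*}
\int_Sz_1\,\partial_1^2M_{11}&=\int_0^\alpha M_{11}(0,z_2)\,dz_2=\eta\big(A_2(0,0)-A_2(0,\alpha)\big),\\
2\int_Sz_1\,\partial_1\partial_2M_{12}&=-2\int_0^\alpha M_{12}(z_1,\alpha)\,dz_1=\eta\big(A_2(0,\alpha)-A_2(\alpha,\alpha)\big).
\end{align*}
Adding up,
\[
\int_Sz_1f=\eta\big(A_2(0,0)-A_2(\alpha,\alpha)\big)=\eta\big(e^{-360}-e^{-375}\big)>0.
\]
This proves \ref{it:moment}. \qed

\subsection{Truncation}
Fix $\xi\in C_c^\infty(\R^2)$ with $0\leq\xi\leq1$ and $\xi=1$ on the unit ball. Set
\[
\xi_n(z):=\xi(w/n),\qquad f_n^\pm:=\dv\dv(\xi_nM^\pm).
\]
The fields $\xi_nM^\pm$ satisfy the hypotheses on $M$ in Lemma~\ref{lem:walls}. By Proposition~\ref{prop:fields}\ref{it:decay} and \ref{it:same}, both sequences $f_n^\pm$ converge to $f$ uniformly with all derivatives. In contrast with Lemma~\ref{lem:walls}, we have the following fact in the limit.

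\begin{lemma}\label{lem:both}
Let $\mu,\nu$ be absolutely continuous finite measures on $\R^2$ with $\nu-\mu=\beta f$ for some $\beta>0$. Then no $\pi\in\Pi_M(\mu,\nu)$ respects all the sets $Q_k^+$ and $Q_k^-$, $k\in\Z$.
\end{lemma}

\begin{proof}
Such a coupling would respect $S$, by \eqref{eq:S}. Then $\mu|_S$ and $\nu|_S$ would admit a martingale coupling, and so $\int_Sz_1\,d(\nu-\mu)=0$. This contradicts Proposition~\ref{prop:fields}\ref{it:moment}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use setting (G). Let $\gamma$ be the density of $\nu$, and write $z=(\bar z,z')\in\R^2\times\R^{d-2}$.

{\sc Step 1.} (The marginals). Define block diagonal fields on $\R^d$ by
\[
\widehat M^\pm(z):=e^{-|z'|^2}\begin{pmatrix}M^\pm(\bar z)&0\\0&e^{-|\bar z|^2}\mathrm{Id}_{d-2}\end{pmatrix}.
\]
By Proposition~\ref{prop:fields}, these fields are positive semidefinite, their sum is positive definite, and they have the same double divergence. The entries of $\widehat M^\pm/\gamma$ are Schwartz functions. For $\beta>0$ let
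\[
\mu:=\gamma-\beta\dv\dv\widehat M^\pm,\qquad\hat\mu_n^\pm:=\gamma-\beta\dv\dv\big(\xi_n(\bar z)\widehat M^\pm\big).
\]
The functions $r-1:=\mu/\gamma-1$ and $\hat\mu_n^\pm/\gamma-1$ belong to the Schwartz space, and the latter converge to the former in that space. We choose $\beta$ so small that all of them have $C^2$-norm at most $\min(\varepsilon,1)/2$. Then $\mu$ and $\hat\mu_n^\pm$ are probability measures, and $\hat\mu_n^\pm\to\mu$ in $W_1$. By Lemma~\ref{lem:basic}\ref{it:order} they precede $\nu$ in convex order.

{\sc Step 2.} (Separation). Let $\K^\pm$ be the set of all $\pi\in\Pi_M(\mu,\nu)$ which respect $Q_k^\pm\times\R^{d-2}$ for every $k$. These sets are convex, and they are compact by Lemmas~\ref{lem:compact} and~\ref{lem:basic}\ref{it:closed}.

The projection $z\mapsto\bar z$ maps martingale couplings to martingale couplings. It maps $\nu-\mu$ to $\beta'f$ and $\nu-\hat\mu_n^\pm$ to $\beta'f_n^\pm$, where $\beta':=\beta\int e^{-|z'|^2}dz'$. Hence Lemma~\ref{lem:both} gives
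\[
\K^+\cap\K^-=\emptyset.
\]
By Lemma~\ref{lem:walls}, every element of $\Pi_M(\hat\mu_n^\pm,\nu)$ respects the sets $Q_k^\pm\times\R^{d-2}$. By Lemmas~\ref{lem:compact} and~\ref{lem:basic}\ref{it:closed}, every sequence of such couplings has limit points, and they all lie in $\K^\pm$. In particular $\K^\pm\neq\emptyset$.

{\sc Step 3.} (Irreducibility of the limit). For $u\in[0,1]$ let $p_u:=\big((1-u)r+u\big)\gamma$ and
\[
a(u,z):=\beta\,\frac{\widehat M^+(z)+\widehat M^-(z)}{p_u(z)}.
\]
This matrix is smooth, bounded and positive definite, and $\partial_up_u=\frac12\dv\dv(a\,p_u)$. By the superposition principle for bounded coefficients, see \cite{Fig08} or \cite[Theorem~1.1]{BRS21}, there is a weak solution of
\[
dZ_u=a(u,Z_u)^{1/2}\,dB_u
\]
such that $Z_u$ has density $p_u$ for every $u$. It is a martingale because $a$ is bounded. The coefficient $a^{1/2}$ is smooth, so the solution is unique for each starting point. It is uniformly elliptic on every ball. The support theorem \cite{SV72}, applied after modifying $a$ outside a large ball, shows that the law of $Z_1$ given $Z_0$ has support $\R^d$. This proves \ref{it:irr} for $(\mu,\nu)$.

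{\sc Step 4.} (Irreducible approximations). Let $\rho:=N(0,\frac12\mathrm{Id})$. The pair $(\rho,\nu)$ is irreducible, and $d\rho/d\nu$ is a Schwartz function. For $\kappa_n\in(0,1/n)$ we put
\[
\mu_n^\pm:=(1-\kappa_n)\hat\mu_n^\pm+\kappa_n\rho.
\]
Mixing the Gaussian coupling of $(\rho,\nu)$ with any element of $\Pi_M(\hat\mu_n^\pm,\nu)$ shows that $(\mu_n^\pm,\nu)$ is irreducible. The function $r_n^\pm:=d\mu_n^\pm/d\nu$ tends to $1-\kappa_n$ at infinity, so this pair also satisfies Assumption~\ref{ass:tails}. Property \ref{it:smooth} holds if the $\kappa_n$ are small enough.

For fixed $n$, apply Lemma~\ref{lem:compact} as $\kappa_n\to0$. It allows us to choose $\kappa_n$ so small that every element of $\Pi_M(\mu_n^\pm,\nu)$ is within $W_1$-distance $1/n$ of $\Pi_M(\hat\mu_n^\pm,\nu)$. With Step 2, this gives
\begin{equation}\label{eq:limit}
\sup_{\pi\in\Pi_M(\mu_n^\pm,\nu)}\dist_{W_1}(\pi,\K^\pm)\to0.
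\end{equation}
The compact sets $\K^+$ and $\K^-$ are disjoint. After discarding finitely many $n$, we obtain \ref{it:sep} with $\delta:=\frac12\dist_{W_1}(\K^+,\K^-)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Item \ref{it:selection} is immediate from Theorem~\ref{thm:main}\ref{it:sep}.

{\sc Proof of }\ref{it:value}. Let $V^\pm(c):=\min_{\pi\in\K^\pm}\int c\,d\pi$. By \eqref{eq:limit},
\[
\liminf_{n\to\infty}V_c(\mu_n^\pm,\nu)\geq V^\pm(c)\geq V_c(\mu,\nu).
\]
A unique optimizer lies outside at least one of the sets $\K^\pm$. For that sign the second inequality is strict, and \eqref{eq:jump} follows.

Inequality \eqref{eq:jump} also holds whenever $V^+(c)\neq V^-(c)$, which is an open condition on $c\in C_b$. To see that it is dense, separate $\K^+$ and $\K^-$ by the Hahn--Banach theorem. This gives $g\in C_b$ with
\[
\int g\,d\pi^+\geq1+\int g\,d\pi^-\qquad\text{for all }\pi^+\in\K^+,\ \pi^-\in\K^-.
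\]
Then $\lambda\mapsto V^+(c+\lambda g)-V^-(c+\lambda g)$ is strictly increasing, so it vanishes for at most one $\lambda\in\R$.

{\sc Proof of }\ref{it:stat}. By Theorem~\ref{thm:main}\ref{it:sep}, the two events
\[
E_n^\pm:=\big\{\dist_{W_1}\big(\hat\pi,\Pi_M(\mu_n^\pm,\nu)\big)<\delta/2\big\}
\]
are disjoint. Hence
\[
(\mu_n^+)^{\otimes N}(E_n^+)+(\mu_n^-)^{\otimes N}(E_n^-)\leq1+N\,\|r_n^+-r_n^-\|_{C^0},
\]
and the right-hand side tends to $1$ as $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:slow}}

We use setting (U) and place small copies of the construction side by side. We also need the following estimate from \cite[Proposition~3.3]{MW26}: if $c$ is $L$-Lipschitz, then
\begin{equation}\label{eq:PR}
|P_R(\mu,\nu)-P_R(\mu',\nu)|\leq(L+R)\,W_1(\mu,\mu').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
{\sc Step 1.} (The copies). Choose open squares $S_j\subset[0,1]^2$, $j\geq1$, with sides parallel to the axes and with disjoint projections on the first axis. Let $T_j$ be the homothety with positive ratio which maps $S_j$ onto $I^2$. Choose $\beta_j>0$ such that the functions
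\[
F_j:=\beta_j\,f\circ T_j,\qquad F_{j,n}^\pm:=\beta_j\,f_n^\pm\circ T_j,\quad n\in\mathbb N,
\]
all have $C^j$-norm at most $2^{-j-1}$. They vanish outside $S_j$ and integrate affine functions to zero.

Take martingale couplings of $(1-F_{j,n}^-)\mathbf 1_{S_j}$ and $\mathbf 1_{S_j}$, and let $\pi_j$ be a limit point as $n\to\infty$. It is a martingale coupling of $(1-F_j)\mathbf 1_{S_j}$ and $\mathbf 1_{S_j}$. By Lemmas~\ref{lem:walls} and~\ref{lem:basic}\ref{it:closed}, it respects all the sets $T_j^{-1}Q_k^-$. By Lemma~\ref{lem:both}, it fails to respect $Q^{(j)}:=T_j^{-1}Q_k^+$ for some $k$.

Thus $\pi_j$ charges the open set $O_j$ of pairs in $S_j\times S_j$ with one point in $Q^{(j)}$ and the other outside its closure. Pick $c_j\in C_c^\infty(O_j)$ such that
\[
c_j\leq0,\qquad\|c_j\|_{C^j}\leq2^{-j},\qquad\delta_j:=-\int c_j\,d\pi_j>0.
\]
Let $c:=\sum_jc_j\in C_c^\infty(\R^4)$, and let $L$ be its Lipschitz constant.

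{\sc Step 2.} (The value). For any sequence $(n_j)$, the measure
\[
\mu:=\Big(1-\sum_jF_{j,n_j}^+\Big)\nu
\]
has a smooth density with values in $[\frac12,\frac32]$, and $\mu\preceq_c\nu$. Let $\pi\in\Pi_M(\mu,\nu)$. By Lemma~\ref{lem:basic}\ref{it:half}, $\pi$ respects the vertical strip spanned by $S_j$. Lemma~\ref{lem:walls}, applied to the restriction of $\pi$ to this strip, gives $\pi(O_j)=0$. This holds for every $j$, so $V_c(\mu,\nu)=0$.

{\sc Step 3.} (The penalized value). Let $\mu^{(j)}$ be obtained from $\mu$ by replacing $F_{j,n_j}^+$ with $F_j$. Using $\pi_j$ on $S_j$ and any martingale coupling on the complement, we get
\[
P_R(\mu^{(j)},\nu)\leq V_c(\mu^{(j)},\nu)\leq-\delta_j.
\]
Choose $R_j\geq j$ with $e(R_j)\leq\delta_j/j$. Since $W_1(\mu,\mu^{(j)})\leq\|F_{j,n_j}^+-F_j\|_{L^1}$, we can choose each $n_j$, independently of the others, such that $(L+R_j)W_1(\mu,\mu^{(j)})\leq\delta_j/2$. Then \eqref{eq:PR} yields
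\[
V_c(\mu,\nu)-P_{R_j}(\mu,\nu)\geq\frac{\delta_j}2\geq\frac j2\,e(R_j).\qedhere
\]
\end{proof}

\section{Dominated tails are sufficient}

In this section $(\mu,\nu)$ satisfies Assumption~\ref{ass:tails}, and $\mu_n\preceq_c\nu_n$ converge to $(\mu,\nu)$ in $W_1$. We fix a point $z_0\in\Omega$ and add it to $K$. For a lower semicontinuous convex function $v:\R^d\to[0,\infty]$ with $v(z_0)=0$, let
\[
v^L(z):=\inf_y\{v(y)+L|z-y|\}.
\]
This function is convex and $L$-Lipschitz, and it increases to $v$ as $L\to\infty$. The next lemma is the only place where the comparison of the tails is used.

\begin{lemma}\label{lem:tails}
Let $v_n\geq0$ be Lipschitz convex functions with $v_n(z_0)=0$, uniformly bounded on a neighbourhood of $K$. Along a subsequence, $v_n$ converges locally uniformly on the interior of $\dom v$ to a lower semicontinuous convex function $v$, and for all large $L$
\begin{equation}\label{eq:gap}
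\int v^L\,d(\nu-\mu)\leq\liminf_{n\to\infty}\int v_n\,d(\nu_n-\mu_n).
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorems~7.6 and~7.17]{RW98}, a subsequence epi-converges to a lower semicontinuous convex function $v$, and the convergence is uniform on compact sets which do not meet $\partial\dom v$. This boundary is a Lebesgue null set. Moreover $v$ is bounded near $K$.

Let $T>0$. The function $v_n-\min(v_n,T)=(v_n-T)_+$ is convex, so the convex order gives
\[
\int\min(v_n,T)\,d(\nu_n-\mu_n)\leq\int v_n\,d(\nu_n-\mu_n).
\]
Since $\mu$ and $\nu$ are absolutely continuous, the left-hand side converges to $\int\min(v,T)\,d(\nu-\mu)$.

For large $L$ and $T$, the functions $\min(v^L,T)$ and $\min(v,T)$ both coincide with $v$ on $K$. Outside $K$ the measure $\nu-\mu$ is nonnegative and $v^L\leq v$. Hence
\[
\int\min(v^L,T)\,d(\nu-\mu)\leq\int\min(v,T)\,d(\nu-\mu).
\]
Letting $T\to\infty$ on the left gives \eqref{eq:gap}.
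\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Let first $c$ be Lipschitz with $|c|\leq1$, and fix $\pi\in\Pi_M(\mu,\nu)$. In Steps 1--3 we prove that
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}V_c(\mu_n,\nu_n)\leq\int c\,d\pi.
\end{equation}
We may assume that $V_c(\mu_n,\nu_n)$ converges, and we pass to subsequences freely.

{\sc Step 1.} (The convex part of the dual). Choose $(\phi_n,\psi_n,h_n)$ which is $\frac1n$-optimal in \eqref{eq:dual} for $(\mu_n,\nu_n)$. The function
\[
u_n(y):=\sup_x\big\{\phi_n(x)+\langle h_n(x),y-x\rangle\big\}
\]
is convex and Lipschitz, with $\phi_n\leq u_n\leq1-\psi_n$. We replace $\psi_n$ by $\max(\psi_n,-1-u_n)$. On the set $\{\phi_n<u_n-2\}$ we replace $\phi_n$ by $u_n-2$, and $h_n$ by a Borel subgradient of $u_n$. Since $c\geq-1$, the dual constraint still holds, and the dual value does not decrease.

Now $a_n:=\phi_n-u_n$ takes values in $[-2,0]$, and $b_n:=\psi_n+u_n$ takes values in $[-1,1]$. With
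\[
D_n(x,y):=u_n(y)-u_n(x)-\langle h_n(x),y-x\rangle,\qquad G_n:=\int u_n\,d(\nu_n-\mu_n),
\]
we have $D_n\geq-2$ and
\begin{gather}
a_n(x)+b_n(y)\leq c(x,y)+D_n(x,y),\label{eq:ab}\\
V_c(\mu_n,\nu_n)\leq\int a_n\,d\mu_n+\int b_n\,d\nu_n-G_n+\frac1n.\label{eq:Vn}
\end{gather}
In particular $0\leq G_n\leq3$. Subtracting an affine function from $u_n$, and its slope from $h_n$, changes neither $D_n$ nor $G_n$. We may thus assume that $u_n\geq0=u_n(z_0)$.

{\sc Step 2.} (Local bounds). Let $K'\subset\Omega$ be a compact neighbourhood of $K$, and suppose that $m_n:=\sup_{K'}u_n\to\infty$ along a subsequence. Apply Lemma~\ref{lem:tails} to $v_n:=u_n/m_n$. The right-hand side of \eqref{eq:gap} is zero. By Assumption~\ref{ass:tails}\ref{it:strict}, $v^L$ is affine on $\Omega$ for all large $L$. It is nonnegative and vanishes at $z_0$, so it vanishes on $\Omega$. Hence $v=0$ on $\Omega$ and $v_n\to0$ uniformly on $K'$, which contradicts $\sup_{K'}v_n=1$.

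So $(u_n)$ is locally bounded on $\Omega$. Since $D_n\geq-2$, the same is true of $(h_n)$. By Lemma~\ref{lem:tails} we may assume that $u_n\to u$ locally uniformly on $\Omega$. Let $(X,Y)\sim\pi$. The random variables $\E[u^L(Y)\,|\,X]-u^L(X)$ are nonnegative and have mean $\int u^L\,d(\nu-\mu)$. Fatou's lemma and \eqref{eq:gap} therefore give
\begin{equation}\label{eq:J}
J:=\E\big[\E[u(Y)\,|\,X]-u(X)\big]\leq\liminf_{n\to\infty}G_n.
\end{equation}

{\sc Step 3.} (Testing with the shadow of $\pi$). Choose $X_n\sim\mu_n$ and $Y_n\sim\nu_n$ such that
\[
\E|X_n-X|+\E|Y_n-Y|\to0,
\]
with $X_n$ conditionally independent of $Y$ given $X$. Fix compact sets $K_1,K_2\subset\Omega$, with compact neighbourhoods $K_1',K_2'\subset\Omega$, and let $H:=\sup_n\sup_{K_1'}|h_n|$. Consider the events
\[
E_n:=\{X\in K_1,\ X_n\in K_1'\},\qquad E_n':=\{Y\in K_2,\ Y_n\in K_2'\}.
\]
By conditional independence, $\E[\langle h_n(X_n),Y-X\rangle;E_n]=0$. Consequently
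\[
\limsup_{n\to\infty}\big|\E[\langle h_n(X_n),Y_n-X_n\rangle;E_n\cap E_n']\big|\leq H\,\E\big[|Y-X|;Y\notin K_2\big].
\]
We use \eqref{eq:ab} on $E_n\cap E_n'$, and the bound $a_n+b_n-c\leq2$ on its complement. This yields
\begin{align*}
\limsup_{n\to\infty}\Big(\int a_n\,d\mu_n+\int b_n\,d\nu_n\Big)\leq{}&\int c\,d\pi+\E\big[u(Y)-u(X);X\in K_1,Y\in K_2\big]\\
&+2\,\mathbb P(X\notin K_1\text{ or }Y\notin K_2)+H\,\E\big[|Y-X|;Y\notin K_2\big].
\end{align*}
Let $K_2$ increase to $\Omega$. By monotone convergence, the second term on the right tends to $\E[u(Y)-u(X);X\in K_1]\leq J$, while the last term tends to zero. Then let $K_1$ increase to $\Omega$. We find that the left-hand side is at most $\int c\,d\pi+J$. Together with \eqref{eq:Vn} and \eqref{eq:J}, this proves \eqref{eq:usc}.

{\sc Step 4.} (Conclusion). Suppose that some $\pi\in\Pi_M(\mu,\nu)$ stays at a positive distance from $\Pi_M(\mu_n,\nu_n)$ along a subsequence. By Lemma~\ref{lem:compact}, these sets lie in a common compact set. Along a further subsequence they converge in Hausdorff distance to a compact convex set $\K$ with $\pi\notin\K$. The Hahn--Banach theorem gives $c\in C_c^\infty$ with $|c|\leq1$ and
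\[
\int c\,d\pi<\min_{\pi'\in\K}\int c\,d\pi'=\lim_{n\to\infty}V_c(\mu_n,\nu_n).
\]
This contradicts \eqref{eq:usc}, and the approximation statement follows.

For a general cost $c$, approximating an optimizer at $(\mu,\nu)$ gives $\limsup_nV_c(\mu_n,\nu_n)\leq V_c(\mu,\nu)$. The matching lower bound follows from Lemma~\ref{lem:compact}.
\end{proof}

\end{document}
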